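# Hidden Invariants of Motion in the Tangent Bundle over CP(N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leifer proposed a principle of least action in the tangent bundle over the state space $CP(N)$, with a horizontal and a vertical part. He asked how its global invariants arise from the local ones, and whether the motion can be chaotic. We treat both questions for the simplest such action, length plus squared curvature, whose extremals are Euler's elastic curves. There is a quartic invariant which is independent of the energy and of all $SU(N+1)$ charges. The motion is completely integrable for every $N$, and its topological entropy is zero. We also settle the same integrability problem on every symmetric space of non-constant curvature: the motion is integrable exactly when the rank is one.

## 1. Introduction

Can the curvature of the space of quantum states make the motion of a state chaotic? Leifer [1] came to this question after writing the generators of $SU(3)$ as vector fields on $CP(2)$ and finding some of their local invariants. He also asked how to assemble those into a global invariant, which he pictured as an ellipsoid of polarization. Both questions were left open.

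A single generator gives a linear unitary flow, so the questions have content only for the full variational problem. Since [1] gives no formula for the action, we fix one by two postulates.

1. A path of states, with arclength $s$ and unit tangent $T$, is lifted to the tangent bundle by $T$. The lift has horizontal velocity $T$ and vertical velocity $\nabla_TT$.

2. The horizontal action is proportional to length, and the vertical action is quadratic:
$$
\mathcal A=\int\left(\lambda+\tfrac12\kappa^2\right)ds,\qquad \kappa=|\nabla_TT|,\quad \lambda\in\mathbb R .\tag{1.1}
$$

All results below concern this action. We read the question about invariants as asking whether the charges and the energy exhaust the conserved quantities.

The extremals of (1.1) are the elastic curves. The present work differs from earlier work on them as follows.

1. In spaces of constant curvature the problem is classically integrable, and $\kappa^2\tau$ is conserved, where $\tau$ is the torsion [2,3]. This conservation law fails in $CP(N)$ for $N\ge2$.

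2. In $CP(2)$, Barros, Garay and Singer [4] classified the elastic curves of constant slant. These are helices or lie in totally geodesic surfaces. Garay and Noakes [5] found elastic helices in simple Lie groups. We treat all extremals.

3. Jurdjevic [6] gave a Lax pair for a related problem on general symmetric spaces, and it recovers the elastic curves in constant curvature. On $CP(N)$ its cost weights different directions of turning differently, so it is not (1.1).

To our knowledge the integrability of (1.1) has not been decided even for $CP(2)$. Let $J$ be the complex structure and $4\varepsilon$ the holomorphic sectional curvature, and put $a=\langle\nabla_TT,JT\rangle$. We prove three statements.

**A. Along every extremal in $CP(N)$ the quantity**
$$
I=\kappa^4\tau^2+\varepsilon\left[(4\lambda-16\varepsilon-3\kappa^2)a^2+4a'^2-8aa''\right]\tag{1.2}
$$
**is constant. For $N\ge2$ it is functionally independent of the energy and the $SU(N+1)$ charges. The Hamiltonian system of (1.1) has $4N-1$ independent commuting integrals, polynomial in the momenta, and so is Liouville integrable.**

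**B. On $CP(N)$ all orbits of this system are bounded, and the topological entropy vanishes on every compact invariant set.**

**C. Let $M$ be a simply connected Riemannian symmetric space of non-constant curvature. If $M$ has rank one, the system of (1.1) is Liouville integrable by integrals which are polynomial in the momenta and holomorphic on the complexified phase space. If $M$ has higher rank, it is not Liouville integrable by meromorphic functions on that space.**

Sections 2–4 prove A and the first half of C. Section 5 proves B, which needs a separate argument because it includes the singular level sets. Section 6 treats higher rank.

## 2. Horizontal and Vertical Action

Let $M=G/K$ be a symmetric space of dimension $d$, with sectional curvatures $\langle R(X,Z)Z,X\rangle$. Put
$$
A=\nabla_TT,\qquad P=-\nabla_TA+\left(\lambda-\tfrac32\kappa^2\right)T .
$$
The Euler–Lagrange equation of (1.1) is $\nabla_TP=R(A,T)T$ [2]. In a parallel frame $R$ is constant, and the equation becomes
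$$
T'=A,\qquad A'=-P+\left(\langle P,T\rangle-|A|^2\right)T,\qquad P'=R(A,T)T .\tag{2.1}
$$
This is a Hamiltonian system on the cotangent bundle of the unit tangent bundle, with $2d-1$ degrees of freedom. The horizontal momentum is $P$, the vertical momentum is $A$, and the Hamiltonian is
$$
H=\langle P,T\rangle+\tfrac12|A|^2=\lambda .\tag{2.2}
$$
The charges are the components of the moment map $\mu$ of $G$.

A $G$-invariant function on phase space is the same as a $K$-invariant function on the manifold of triples in one tangent space,
$$
Q=\{(T,A,P):\ |T|=1,\ A\perp T\},\qquad \dim Q=3d-2 .
$$
Such functions are constant under parallel transport. Their Poisson bracket is therefore
$$
\{F_1,F_2\}=\{F_1,F_2\}_0+\left\langle R(A,T)\,\partial_PF_2,\ \partial_PF_1\right\rangle ,\tag{2.3}
$$
where $\{\,,\}_0$ is the canonical bracket in $(T,A)\in T^*S^{d-1}$ at fixed $P$. The reversal $\sigma:A\mapsto-A$ changes the sign of (2.3).

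## 3. The Curvature and the Hidden Invariants

It costs nothing to treat $CP(N)$ together with the other rank one spaces of non-constant curvature. These are the projective and hyperbolic spaces over $\mathbb F=\mathbb C,\mathbb H,\mathbb O$. The tangent space is $\mathbb F^N$, with $N\ge2$, and $N=2$ for $\mathbb O$. The isotropy groups are $U(N)$, $Sp(N)Sp(1)$ and $Spin(9)$.

We recall their curvature [7]. Each vector $X\ne0$ lies in exactly one $\mathbb F$-line $\mathbb FX$, and
$$
R=\varepsilon(R_1+3S),\qquad S_XZ:=S(Z,X)X=|X|^2\,\mathrm{pr}_{\mathbb FX}Z-\langle Z,X\rangle X .\tag{3.1}
$$
Here $R_1$ is the curvature tensor of the unit sphere, and $\varepsilon$ is positive in the projective case and negative in the hyperbolic case. The tensor $S$ defines a symmetric form $\Gamma$ on bivectors, with
$$
\Gamma(Z\wedge X,\,Z'\wedge X)=\langle S_XZ,Z'\rangle .
$$

Shift the horizontal momentum to $Y=P-4\varepsilon T$, and write
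$$
U=|A|^2,\quad y=\langle Y,T\rangle,\quad v=\langle Y,A\rangle,\quad m=|Y|^2,\quad \rho=y-U .
$$
Then (2.1) reads
$$
T'=A,\qquad A'=-Y+\rho T,\qquad Y'=3\varepsilon D,\qquad D=S_TA-A .\tag{3.2}
$$
The vector $-D$ is the component of $A$ orthogonal to $\mathbb FT$. The reason for the shift is the following fact.

**For every $X$ in the span of $T$ and $A$ one has $S_XD=0$.**

Indeed, the operators $S_X$ are positive semidefinite and $\langle S_XZ,Z\rangle=\langle S_ZX,X\rangle$. Hence $S_XZ=0$ if and only if $S_ZX=0$. By (3.1), $S_XD=0$ for $X\in\mathbb FT$. So $S_D$ annihilates $\mathbb FT$. It also annihilates $D$, and therefore both $T$ and $A$. Applying the equivalence once more proves the claim.

By polarization we get, for every $Z$,
$$
\begin{gathered}
\Gamma(D\wedge T,Z\wedge T)=\Gamma(D\wedge A,Z\wedge A)=0,\\
\Gamma(D\wedge T,Z\wedge A)+\Gamma(D\wedge A,Z\wedge T)=0 .
\end{gathered}\tag{3.3}
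$$

Now put $L_1=T\wedge A$, $L_2=Y\wedge T$, $L_3=Y\wedge A$ and $\Gamma_{ij}=\Gamma(L_i,L_j)$. From (3.2),
$$
L_1'=L_2,\qquad L_2'=L_3+3\varepsilon D\wedge T,\qquad L_3'=\rho L_2+3\varepsilon D\wedge A .
$$
By (3.3) the terms with $D$ drop out of every $\Gamma_{ij}'$. **Ten invariant functions therefore obey one closed system, which is the same for all rank one spaces:**
$$
\begin{aligned}
&U'=-2v,\qquad y'=v,\qquad m'=-6\varepsilon(\Gamma_{12}+v),\\
&v'=3\varepsilon(\Gamma_{11}-U)-m+\rho y,\\
&\Gamma_{11}'=2\Gamma_{12},\qquad \Gamma_{12}'=\Gamma_{22}+\Gamma_{13},\qquad \Gamma_{13}'=\Gamma_{23}+\rho\Gamma_{12},\\
&\Gamma_{22}'=2\Gamma_{23},\qquad \Gamma_{23}'=\Gamma_{33}+\rho\Gamma_{22},\qquad \Gamma_{33}'=2\rho\Gamma_{23}.
\end{aligned}\tag{3.4}
$$
Two integrals are immediate:
$$
h=y+\tfrac12U=H-4\varepsilon,\qquad C=m+3\varepsilon(\Gamma_{11}-U).\tag{3.5}
$$

The squared volume $w=|T\wedge A\wedge Y|^2=U(m-y^2)-v^2$ equals $\kappa^4\tau^2$. From (3.4) we find
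$$
w'=-6\varepsilon\,(U\Gamma_{12}+v\Gamma_{11}),
$$
$$
\left[(4y-U)\Gamma_{11}+4\Gamma_{22}-8\Gamma_{13}\right]'=6v\Gamma_{11}+(8y-2U-8\rho)\Gamma_{12}=6\,(U\Gamma_{12}+v\Gamma_{11}).
$$
The last line of (3.4) also gives $(\Gamma_{22}\Gamma_{33}-\Gamma_{23}^2)'=0$. **Thus there are two further integrals,**
$$
I=w+\varepsilon\left[(4y-U)\Gamma_{11}+4\Gamma_{22}-8\Gamma_{13}\right],\qquad I_2=\Gamma_{22}\Gamma_{33}-\Gamma_{23}^2 .\tag{3.6}
$$

For $\mathbb F=\mathbb C$ we have $S_XZ=\langle Z,JX\rangle JX$. The matrix $(\Gamma_{ij})$ is then the tensor square of
$$
(a,b,r)=\left(\langle JT,A\rangle,\ \langle JY,T\rangle,\ \langle JY,A\rangle\right),
$$
so $I_2=0$. Since $D=aJT-A$ is orthogonal to $JT$ and $JA$, equations (3.2) give
$$
a'=b,\qquad b'=r,\qquad r'=\rho b .\tag{3.7}
$$
With $y=\lambda-4\varepsilon-\kappa^2/2$, the integral $I$ takes the form (1.2).

The complex case has a known counterpart. Eliminating $y$, $m$ and $v$ gives
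$$
U''=-\tfrac32U^2+(4h+12\varepsilon)U-12\varepsilon a^2+2C-2h^2,\qquad a'''=\left(h-\tfrac32U\right)a' .
$$
Hence $u=(U-h)/2-\varepsilon$ and $\varphi=\sqrt{-\varepsilon}\,a$ form a travelling wave of the Hirota–Satsuma system [8],
$$
u_t=\tfrac12u_{xxx}+3uu_x-6\varphi\varphi_x,\qquad \varphi_t=-\varphi_{xxx}-3u\varphi_x .
$$
The stationary flow of that system is known to be integrable [9]. What is new here is that it governs elastic curves. We shall not use its Lax pair, because integrability has to be proved for the bracket (2.3).

## 4. Dynamical Variables as Commuting Vector Fields

Take the family $(H,I)$ for $\mathbb F=\mathbb C$, and the family $(H,I,I_2)$ for $\mathbb F=\mathbb H,\mathbb O$. Let $k=2$ or $3$ be its size. We show that the family is independent of the charges, that it commutes, and that it can be completed.

Two remarks will be used repeatedly.

1. Give $T,A,Y,\varepsilon$ the weights $0,1,2,2$. All our functions and their brackets are weighted homogeneous polynomials. Such a polynomial vanishes identically on $Q$ for one $\varepsilon\neq0$ only if it does so for all $\varepsilon$, including $\varepsilon=0$.

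2. For $\mathbb F=\mathbb C,\mathbb H$, the triples in a coordinate subspace of $\mathbb F^N$ are the fixed points of a subgroup of $K$. At such a triple the gradients of invariant functions lie in that subspace, so (2.3) can be computed there. Every triple can be moved by $K$ into a coordinate subspace of dimension at most three.

*Independence.* It suffices to find $k$ invariant functions whose matrix of brackets with the family is nondegenerate, since invariant functions commute with the charges. By the first remark we may test this at $\varepsilon=0$.

At $\varepsilon=0$ the vector $Y$ is a parameter, and $L_1$ is the moment map for rotations of $(T,A)$. Let $E=\mathbb FY\cap Y^\perp$, so that $S_Y=m\,\mathrm{pr}_E$. Then
$$
I=m\,|\mathrm{pr}_{\Lambda^2Y^\perp}L_1|^2,\qquad I_2=m^2\,|\mathrm{pr}_{\Lambda^2E}L_1|^2 .
$$
So $I$ rotates $T$ and $A$ in the plane spanned by their projections to $Y^\perp$. Likewise $I_2$ rotates them in the plane spanned by their projections to $E$. We use three test functions.

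- The function $y$ commutes with $I$ and $I_2$, while $\{y,H\}=v\not\equiv0$.
- The function $\Gamma_{22}=m|\mathrm{pr}_ET|^2$ commutes with $I_2$. It does not commute with $I$: take a plane of rotation spanned by a vector of $E$ and a vector orthogonal to $\mathbb FY$.
- For $\mathbb F=\mathbb H,\mathbb O$ the function $\Gamma_{11}$ does not commute with $I_2$, as we now check.

In $\mathbb F^2$ the lines are $\{(x,px)\}$ and $\{(0,x)\}$, and (3.1) gives
$$
\langle S_XZ,Z\rangle=|x_1|^2|z_1|^2+|x_2|^2|z_2|^2+2\langle x_2\bar x_1,z_2\bar z_1\rangle-\langle X,Z\rangle^2 .\tag{4.1}
$$
Take $Y=(1,0)$, $T=(1+\mathbf i,1)/\sqrt3$ and $A=(\mathbf j,\mathbf i)$. The flow of $I_2$ rotates the $(\mathbf i,\mathbf j)$-plane of the first coordinate. After rotation by $\theta$, formula (4.1) gives $\Gamma_{11}=1-\frac23\sin\theta$, which is not constant.

The matrix of brackets is thus triangular with nonzero diagonal. **The family is functionally independent modulo the charges.**

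*Involution.* Only $\{I,I_2\}=0$ needs proof. By the two remarks it is enough to prove it for the tangent spaces $\mathbb H^3$ and $\mathbb O^2$, and for one $\varepsilon\ne0$. The function $\{I,I_2\}$ is an integral, and it is odd under $\sigma$. We show that no nonzero invariant analytic integral is odd, by the classical device of expanding at a nonresonant equilibrium. There are four steps.

1) *A chart.* We need orthonormal triples $f_1,f_2,f_3$ with these properties:

- $\Gamma$ is diagonal in the basis $f_1\wedge f_2,\ f_1\wedge f_3,\ f_2\wedge f_3$, and its three diagonal entries can be varied independently;
- the stabilizer of the triple in $K$ is trivial;
- some element of $K$ fixes $f_1,f_2$ and reverses $f_3$.

In $\mathbb H^3$ take unit vectors whose three Hermitian products, in the above order, are $t_1\mathbf i,\ t_2\mathbf j,\ t_3\mathbf k$, with small $t_i>0$. The entries are $t_i^2$. The factor $Sp(1)$ acts on these products by conjugation, and the triple is a basis over $\mathbb H$. So the stabilizer is trivial, and conjugation by $\mathbf i$ combined with an element of $Sp(3)$ gives the reversal.

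In $\mathbb O^2$ let $\mathbf l$ be a unit octonion orthogonal to $\mathbb H$. Take
$$
f_1=(1,0),\qquad f_2=(c_1\mathbf i,\ s_1),\qquad f_3=\left(c_2\mathbf j,\ s_2(\mathbf k\cos\phi+\mathbf l\sin\phi)\right),
$$
with $c_i,s_i>0$, $c_i^2+s_i^2=1$ and $\sin\phi\ne0$. By (4.1) and its polarization in $Z$, the form is diagonal with entries
$$
c_1^2,\qquad c_2^2,\qquad c_1^2c_2^2+s_1^2s_2^2-2c_1c_2s_1s_2\cos\phi .
$$
An element fixing $f_1$ preserves both summands of $\mathbb O^2$. The stabilizer of $(1,0)$ and $(0,1)$ in $Spin(9)$ is $G_2=\mathrm{Aut}\,\mathbb O$, acting diagonally. Since $\mathbf i,\mathbf j,\mathbf l$ generate $\mathbb O$, the stabilizer of the triple is trivial. The automorphism $(\mathbf i,\mathbf j,\mathbf l)\mapsto(\mathbf i,-\mathbf j,-\mathbf l)$ gives the reversal.

In both cases choose the three entries distinct and in $(0,1)$. Consider any $(T,A,Y)\in Q$ spanning the same space as the $f_i$. A pair of forms with simple relative spectrum is locally parametrized by its principal frame and its eigenvalues. Varying the basis and the three entries therefore shows that the ten variables of (3.4) have independent differentials at this point.

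The dimension of $Q/K$ is $34-24=10$ for $\mathbb H^3$ and $46-36=10$ for $\mathbb O^2$. So these ten variables form an analytic chart of $Q/K$ there.

2) *An equilibrium in the chart.* Put $A=f_3$, let $T,B$ be an orthonormal basis of the span of $f_1,f_2$, and put $Y=yT+\beta B$. Write
$$
\gamma=\Gamma(B\wedge T,B\wedge T),\qquad e=\Gamma(T\wedge A,T\wedge A),\qquad p=\Gamma(T\wedge A,B\wedge A).
$$
Let $\Delta$ be the product of the two diagonal entries other than $\gamma$. Rotate $T,B$ so that $p\ne0$ and $\gamma e\ne\Delta$. We have $U=1$, $v=\Gamma_{12}=\Gamma_{23}=0$, and
$$
\Gamma_{22}=\gamma\beta^2,\qquad \Gamma_{13}=ye+\beta p,\qquad e\,\Gamma_{33}=\Gamma_{13}^2+\beta^2\Delta .
$$
All right sides of (3.4) then vanish if
$$
\beta=\frac{\Delta-\gamma e}{\gamma p},\qquad y=-\frac{\beta p+\gamma\beta^2}{e},\qquad \varepsilon=\frac{\beta^2+y}{3(e-1)} .
$$
Since $\beta\neq0$, step 1 gives a chart at this point. The point of $Q/K$ is fixed by $\sigma$. In the chart, $\sigma$ changes the signs of $v,\Gamma_{12},\Gamma_{23}$ and fixes the other seven variables.

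3) *Removing resonances.* Differentiating (3.4) once more gives
$$
\begin{pmatrix}v\\ \Gamma_{12}\\ \Gamma_{23}\end{pmatrix}''=
\begin{pmatrix}\alpha&12\varepsilon&0\\0&\rho&3\\3\Gamma_{22}&0&4\rho\end{pmatrix}
\begin{pmatrix}v\\ \Gamma_{12}\\ \Gamma_{23}\end{pmatrix},\qquad \alpha=12\varepsilon+4y-U .\tag{4.2}
$$
The characteristic polynomial of this matrix is
$$
(x-\alpha)(x-\rho)(x-4\rho)-108\,\varepsilon\,\Gamma_{22}.
$$
Call its roots $\omega_1^2,\omega_2^2,\omega_3^2$.

The equilibria of (3.4) are freely parametrized by $\varepsilon,\alpha,\rho,\Gamma_{11},\Gamma_{22}$. The Jacobian of the three coefficients of the polynomial with respect to $(\alpha,\rho,\Gamma_{22})$ is $\pm108\varepsilon(5\alpha-17\rho)$. Each nontrivial integer relation among the $\omega_i$ therefore confines the parameters to a proper algebraic subset. So we can move the equilibrium within the chart, and change $\varepsilon$ slightly, until $\varepsilon\ne0$ and the $\omega_i$ are rationally independent.

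4) *No odd integrals.* Let $\mathcal D$ be the linearized vector field at this equilibrium. By (4.2) there are three odd linear functions $o_i$ with $\mathcal D^2o_i=\omega_i^2o_i$. The functions $x_i^\pm=\mathcal Do_i\pm\omega_io_i$ have eigenvalues $\pm\omega_i$, and $\sigma$ exchanges $x_i^+$ with $x_i^-$. Four even linear functions annihilated by $\mathcal D$ complete them to a coordinate system.

By rational independence, any polynomial annihilated by $\mathcal D$ is a polynomial in those four functions and the products $x_i^+x_i^-$. It is therefore even. The lowest Taylor term of a nonzero odd integral would be an odd polynomial annihilated by $\mathcal D$, which is impossible. So $\{I,I_2\}$ vanishes on an open subset of $Q$. By analyticity, **$\{I,I_2\}=0$ everywhere.**

*Completeness.* For $N\le3$ a generic triple has finite stabilizer. For $\mathbb O$ this was shown above. For $\mathbb C$ and $\mathbb H$ it holds because the triple spans $\mathbb F^N$ and, for $\mathbb H$, has non-commuting Hermitian products.

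Hence $\mu$ is generically a submersion. The bracket on invariant functions then has generic rank $\dim Q-\dim K-\operatorname{rank}G$:

| tangent space | $\dim Q$ | $\dim K$ | $\operatorname{rank}G$ | rank of bracket |
|---|---|---|---|---|
| $\mathbb C^2$ | 10 | 4 | 2 | 4 |
| $\mathbb C^3$ | 16 | 9 | 3 | 4 |
| $\mathbb H^2$ | 22 | 13 | 3 | 6 |
| $\mathbb H^3$ | 34 | 24 | 4 | 6 |
| $\mathbb O^2$ | 46 | 36 | 4 | 6 |

The rank is $2k$ in each case. For $N>3$ it is at most $2k$ by the second remark, and at least $2k$ because our $k$ functions commute and are independent modulo the charges. Generic values of $\mu$ are semisimple. For $N\le3$ this follows from the submersion property, and for $N>3$ they are conjugate to values with $N=3$.

We finish by the usual passage from noncommutative to commutative integrability (compare [10]). Let $O$ be the adjoint orbit of a generic value of $\mu$, and put $q=\operatorname{rank}d\mu-\dim O$. The Hamiltonian fields of invariant functions span $\ker d\mu$. On this space the symplectic form has rank $2k$ and a kernel of dimension $q$. The phase space therefore has dimension
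$$
\dim O+2q+2k .
$$

Invariant polynomials on the Lie algebra separate semisimple orbits up to finite ambiguity, so they give $q$ independent functions of $\mu$. The argument shift theorem [11,12] says that, for a semisimple orbit $O$ and a suitable element $\eta$, the shifts $x\mapsto f(x+t\eta)$ of the invariant polynomials commute and contain $\frac12\dim O$ functions independent on $O$.

Adding our family gives $\frac12\dim O+q+k$ independent commuting integrals. They are polynomials in the charges and in $H,I,I_2$. **This proves statement A and the first half of statement C.**

## 5. The Absence of Chaos in CP(N)

Now let $M=CP(N)$, so that $\varepsilon>0$. The identity
$$
|P|^2+\langle R(A,T)T,A\rangle=C+8\varepsilon h+16\varepsilon^2
$$
shows that every orbit is bounded.

The seven variables $(U,y,v,m,a,b,r)$ determine the Hermitian Gram matrix of $T,A,Y$. Their common level sets in phase space are therefore the orbits of $SU(N+1)$. By (3.4) and (3.7) they obey a closed polynomial system in $\mathbb R^7$.

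Put $Z=aY+bA-rT$. Then (3.2) and (3.7) give $Z'=aY'$, and so
$$
\langle Z,Y\rangle'=-3\varepsilon(a^2b+2av+bU),\qquad \langle Z,T\rangle'=av+bU,\qquad (|Z|^2)'=w' .
$$
This gives two more polynomial integrals of the system in $\mathbb R^7$:
$$
C_3=\langle Z,Y\rangle+4\varepsilon\langle Z,T\rangle+\varepsilon a(a^2-U),\qquad C_4=w-|Z|^2 .\tag{5.1}
$$

**Every common level set of $h,C,I,C_3,C_4$ in $\mathbb R^7$, singular or not, has dimension at most two.**

To see this, use (3.5) to eliminate $y$ and $m$. Give $U,v,a,b,r$ the new weights $2,3,2,3,4$, and treat $\varepsilon,h,C$ as constants. The parts of highest weight are
$$
\begin{aligned}
I&:\quad -v^2-\tfrac14U^3-6\varepsilon Ua^2+4\varepsilon b^2-8\varepsilon ar,\\
C_3&:\quad bv+\tfrac12rU-2\varepsilon a^3,\\
C_4&:\quad 3\varepsilon a^4-b^2U-r^2-2abv-arU .
\end{aligned}
$$
Suppose these vanish and $U=b=0$. The second gives $a=0$, then the third gives $r=0$, and then the first gives $v=0$. So the leading parts of the map $(I,C_3,C_4,U,b):\mathbb C^5\to\mathbb C^5$ have no common zero except the origin. This map therefore has finite fibres, which proves the claim.

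Suppose the flow in $\mathbb R^7$ had positive entropy on a compact invariant set. By the variational principle there would be an ergodic measure of positive entropy. It is carried by one level set, which is a finite union of smooth manifolds of dimension at most two. One of these manifolds, $\Sigma$, has positive measure.

For an ergodic measure of positive entropy, almost every point has nontrivial strong stable and strong unstable manifolds, and the conditional measures on them have no atoms [13]. The conditional measures along orbits have no atoms either. So almost every point of $\Sigma$ is a limit of other points of $\Sigma$ along each of these three local manifolds. The tangent space of $\Sigma$ then contains three independent vectors, which is a contradiction.

Finally, enlarge a compact invariant subset of phase space to an $SU(N+1)$-invariant one. By Bowen's inequality [14], its entropy is at most the entropy of its image in $\mathbb R^7$ plus the supremum of the entropies of the fibres. The fibres are orbits of a compact group commuting with the flow. The flow is equicontinuous on each of them, so they contribute zero. **This proves statement B.**

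## 6. State Spaces of Higher Rank

We use the theorem of Morales-Ruiz and Ramis [15] in the following form. If a holomorphic Hamiltonian system is Liouville integrable by meromorphic functions, then along any nonconstant solution the Zariski closure of the monodromy group of the variational equation has abelian identity component.

Let $M$ be non-flat and of rank at least two. Let $\mathfrak a$ be the tangent space of a maximal flat. A nonzero restricted root gives unit vectors $e\in\mathfrak a$ and $f\perp\mathfrak a$, and a number $\varepsilon\ne0$, such that
$$
R(f,X)X'=\varepsilon\langle X,e\rangle\langle X',e\rangle f,\qquad X,X'\in\mathfrak a .\tag{6.1}
$$
Rescaling the metric only rescales momenta and time. We may therefore give $\varepsilon$ any small value of its original sign.

Choose a unit vector $e_1\in\mathfrak a$ orthogonal to $e$. Euler's loop in the flat,
$$
s\mapsto\exp\left(\xi\,e+2\operatorname{sech}s\;e_1\right),\qquad \xi=s-2\tanh s,\qquad P=e,
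$$
solves (2.1). It is single-valued and holomorphic away from the poles $s_j=i\pi(j+\frac12)$. The function $z=\langle T,e\rangle=\xi'=1-2\operatorname{sech}^2s$ satisfies
$$
\langle P,T\rangle-|A|^2=3z-2,\qquad z''=z(3z-2)-1 .
$$

The variational equation has an invariant subsystem in which the covariant variations of the position and of $T,A,P$ are $u_0f,\ u_1f,\ u_2f,\ u_3f$. By (6.1) it reads
$$
\begin{aligned}
u_0'&=u_1, & u_2'&=-u_3+(3z-2)u_1-\varepsilon zz'u_0,\\
u_1'&=u_2-\varepsilon z^2u_0,\qquad & u_3'&=\varepsilon z(zu_2-z'u_1)-\varepsilon zu_0 .
\end{aligned}
$$
Put $\psi=zu_2-z'u_1$. Then $\psi'=u_1-zu_3$ and $\psi''=u_2-z'u_3-\varepsilon z^2\psi$. Hence
$$
z\psi''-z'\psi'=(1-\varepsilon z^3)\psi,\qquad\text{equivalently}\qquad \psi_{\xi\xi}+\varepsilon\psi=z^{-3}\psi .\tag{6.2}
$$
The condition $\psi=0$ is a second order equation for $u_0$. So the four-dimensional solution space maps onto that of (6.2), and the map respects monodromy. It is enough to study the monodromy operators $M_0,M_1$ of (6.2) about $s_0,s_1$. They lie in $SL(2,\mathbb C)$, since the Wronskian is a multiple of $z$.

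1) *Eigenvalues.* Put $t=s-s_j$. Then $z=1+2/\sinh^2t$, and $\zeta=\xi-s_j=t-2\coth t$ is a local coordinate near infinity. In this coordinate
$$
z^{-3}=8\zeta^{-6}+O(\zeta^{-8}).
$$
With $x=\sqrt\varepsilon\,\zeta$, equation (6.2) becomes
$$
\psi_{xx}+\psi=\left(8\varepsilon^2x^{-6}+O(\varepsilon^3)\right)\psi,
$$
uniformly on $|x|=1$. We have $\oint x^{-6}dx=0$ and $\oint x^{-6}e^{\pm2ix}dx=2\pi i(\pm2i)^5/5!$. Variation of constants in the basis $e^{\pm ix}$ therefore gives, up to inversion, the monodromy
$$
1-\frac{32\pi i}{15}\,\varepsilon^2\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\varepsilon^3).\tag{6.3}
$$
Its eigenvalues are the same at both poles. They are continuous in $\varepsilon$ and equal $1\pm\frac{32\pi i}{15}\varepsilon^2+O(\varepsilon^3)$. So there are arbitrarily small $\varepsilon$ of either sign for which they are not roots of unity. For such $\varepsilon$ each $M_j$ generates a Zariski dense subgroup of a maximal torus of $SL(2,\mathbb C)$.

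2) *Eigenlines.* Equation (6.2) is invariant under $s\mapsto2s_j-s$. Continuation through half a turn about $s_j$, followed by this reflection, is an operator $\Theta_j$ with $\Theta_j^2=M_j$. It depends continuously on $\varepsilon$. At $\varepsilon=0$ equation (6.2) has the solutions
$$
\operatorname{sech}s,\qquad \left(\sinh2s-6(s-s_j)\right)\operatorname{sech}s ,\tag{6.4}
$$
which are odd and even about $s_j$, respectively. Thus $\Theta_j$ has the simple eigenvalues $\mp1$ at $\varepsilon=0$.

For small $\varepsilon\ne0$ the eigenlines of $M_j$ are those of $\Theta_j$, so they are close to the lines (6.4). The pairs (6.4) for $j=0$ and $j=1$ are different. The two maximal tori are therefore different.

Two different maximal tori of $SL(2,\mathbb C)$ do not commute, and both lie in the identity component of the Zariski closure of the monodromy group of (6.2). That component is therefore not abelian, and the same holds for the full variational equation. **So the system is not meromorphically integrable, which completes the proof of statement C.**
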